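\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}

\title[Norbury vortex rings]{A short proof of the global continuation of Norbury vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Zhan recently proved that centered Norbury vortex rings of bounded flux have bounded energy and support, and that at large flux there is exactly one such ring, with a nearly circular cross-section. We give a short proof of both theorems in full. The first follows from a pointwise estimate and a virial identity with the weight $r^2-T^2$. It needs no stability inequality and no blow-up. The same estimate and identity locate the core at large flux. For uniqueness we align two rings by a dilation and control the dilation factor by Pohozaev's identity.
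\end{abstract}

\maketitle

\section{Introduction}

Write $\bx=(x',z)\in\R^4\times\R$ and $r=|x'|$. In the five-dimensional formulation \cite{Ni,AF86}, a steady vortex ring with speed $2$, vortex strength $15$ and flux $k\ge0$ has Stokes stream function $r^2v$, where $v=v(r,z)$ solves
\begin{equation}\label{pde}
-\Delta v=15\,\one_{\cD}\ \text{ in }\R^5,\qquad \cD=\{F>0\},\qquad F=v-1-\frac{k}{r^2}.
\end{equation}
On the axis, $k/r^2$ means $+\infty$ if $k>0$ and $0$ if $k=0$. By a \emph{solution} we always mean a centered finite-energy solution. This is a nonzero weak solution $v\in D^{1,2}(\R^5)$ that tends to zero at infinity, is even in $z$, and satisfies $v_z<0$ for $z>0$. It belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Let $D$ be the cross-section of $\cD$ in the $(r,z)$ half-plane, and put
\[
R=\sqrt{k/3},\qquad R_c=\frac1{|D|}\int_Dr\,dr\,dz,\qquad a=\sqrt{|D|/\pi}.
\]
We prove the following two results, which are Theorems 1.1 and 1.2 of Qin and Zhan \cite{QZ}.

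\begin{theorem}\label{A}
Let $K<\infty$ and $0<\alpha<1$. Every solution with $0\le k\le K$ satisfies
\[
\|v\|_{C^{1,\alpha}(\R^5)}+\|\nabla v\|_{L^2(\R^5)}\le C_{K,\alpha},\qquad \cD\subset B_{C_K}(0).
\]
\end{theorem}

\begin{theorem}\label{B}
The following statements hold, with limits taken as $k\to\infty$ uniformly over all solutions.
\begin{enumerate}
\item[(i)] $R_c/R\to1$, $a\to0$, and $a^2\log(R_c/a)\to8/15$.
\item[(ii)] For large $k$ we have $(D-(R_c,0))/a=\{te^{i\theta}:0\le t<s_0(\theta)\}$, where $s_0\to1$ in $C^{1,\alpha}(\R/2\pi\mathbb Z)$ for every $0<\alpha<1$. In particular, the closure of this set tends to the closed unit disk in Hausdorff distance, $D\subset B_{Ca}((R_c,0))$, $D$ is simply connected, and its revolution in $\R^3$ is a solid torus.
\item[(iii)] There is $K_\infty>0$ such that for each $k\ge K_\infty$ there is exactly one solution $v_k$. The map $k\mapsto v_k$ is continuous from $[K_\infty,\infty)$ into $D^{1,2}(\R^5)\cap C^{1,\beta}(\R^5)$ for every $0<\beta<1$.
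\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Hill's vortex \cite{Hill} is the only solution at $k=0$ \cite{AF86}. Norbury \cite{No72} constructed solutions of small flux, and Fraenkel \cite{Fr70} constructed thin rings. Norbury's computations \cite{No73} suggested that they belong to one family. Amick and Fraenkel \cite{AF88} proved uniqueness at small flux under an energy bound. Amick and Turner \cite{AT} found an unbounded continuum of solutions through Hill's vortex. For thin rings, the disk limit was known for energy maximizers \cite{FT}, and uniqueness was known at prescribed circulation \cite{CQYZZ}.

As shown in \cite{QZ}, Theorem~\ref{A} supplies the energy bound needed in \cite{AF88} and implies that the Amick--Turner continuum reaches every flux. To our knowledge, \cite{QZ} contains the only previous proof of either theorem.

\subsection*{What is new}
Our contribution is the proof. It is simpler in three places.

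\emph{Bounded flux.} In \cite{QZ} the height of the core is bounded first. This takes a stability inequality, a point selection, a blow-up and an analysis of the one-dimensional limits (Lemmas 2.2--2.5 there). We bound the volume directly, by one choice of weight in a virial identity.

\emph{Location of the core.} Lemma~\ref{point} gives the correct length scale $(\log R)^{-1/2}$ before anything is known about the shape or the mass of $D$. The sharp height bound then follows in a few lines, and the mass estimates of \cite[Section 3]{QZ} are not needed.

\emph{Uniqueness.} In \cite{QZ} two rings are aligned by a radial translation. This changes the kernel, which must then be expanded and differentiated with respect to the center (Lemma 4.5, Corollary 4.6 and Lemma 5.1 there). We use a dilation, which preserves the kernel.

We keep several ideas of \cite{QZ}: the use of the identities \eqref{vert} and \eqref{poh}; cutting the core at $r=T$ and differentiating the square root of the mass on one side; the identification of the limiting disk; and the treatment of the Fourier modes of the linearized problem.

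\subsection*{Results used}
Besides standard facts about Sobolev spaces and linear elliptic equations, we use two published results. Both are also used in \cite{QZ}, and neither is needed for Theorem~\ref{A}.

\begin{enumerate}
\item[(F)] If the logarithmic potential of a nonempty bounded open set in $\R^2$ is constant on its boundary, the set is a disk (Fraenkel \cite{Fr00}; see \cite[Theorem 1]{Re}).
\item[(AT)] There is a connected unbounded set in $[0,\infty)\times D^{1,2}(\R^5)$ that contains Hill's vortex and consists of nonzero axisymmetric weak solutions $(k,v)$ of \eqref{pde} \cite{AT}. Each has a bounded core and, after an axial translation, is even in $z$ and nonincreasing in $|z|$ (\cite[Lemmas 2.1 and 2.3]{AF88}, and \cite{AF86} for $k=0$).
\end{enumerate}
The sources state (AT) for $r^2v$, whose energy norm is a constant multiple of $\|\nabla v\|_{L^2(\R^5)}$. We use (AT) only for existence.

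The letters $c,C$ denote positive constants, which are universal unless a dependence is indicated. We write $f\asymp g$ for $cg\le f\le Cg$.

\section{A pointwise estimate and a virial identity}

\subsection*{The kernel}
Let $(k,v)$ be a solution. The set $\cD\subset\{v>1\}$ is open and bounded, and it stays away from the axis if $k>0$. Hence $F_+$ is Lipschitz with compact support. By Liouville's theorem,
\[
v(\bx)=\frac{15}{8\pi^2}\int_{\cD}|\bx-\by|^{-3}\,d\by .
\]
Since $F$ is continuous and strictly decreasing in $|z|$, we have $D=\{|z|<H(r)\}$ with $H\ge0$ continuous on $(0,\infty)$.

Write $x=(r,z)$ and $y=(\rho,\zeta)$ for points of the half-plane, and $d=|x-y|$. Define
\[
G_p(x,y)=\frac{15\rho^3}{8\pi^2}\int_{\mathbb S^3}\frac{d\omega}{|(re_1,z)-(\rho\omega,\zeta)|^{p}}
=\frac{15\rho^3}{2\pi}\int_0^2\frac{t^2\sqrt{1-t^2/4}}{(d^2+r\rho t^2)^{p/2}}\,dt,
\]
where $t=|e_1-\omega|$. Then $r^3G_p$ is symmetric in $x$ and $y$, and
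\[
v(x)=\int_DG_3\,dy,\qquad |\nabla v(x)|\le3\int_DG_4\,dy .
\]
Since $|\sqrt{r\rho}-r|\le d$, we have $(d^2+r\rho t^2)^{1/2}\asymp d+(r+d)t$ for $0\le t\le2$. Put $\gamma=(\rho/(r+d))^3\le1$. Rescaling $t$ gives $G_p\asymp\gamma\,d^{3-p}\int_0^{1+r/d}t^2(1+t)^{-p}\,dt$, so
\begin{equation}\label{ker}
G_3\asymp\gamma\log(e+r/d),\qquad G_4\asymp\gamma/d,\qquad G_5\asymp\gamma/d^2 .
\end{equation}
We also need the classical expansion
\begin{equation}\label{exp}
G_3=\frac{15}{2\pi}\Big(\log\frac{8r}{d}-2\Big)+o(1)\qquad\text{as }d/r\to0 .
\end{equation}
To see it, put $\eta=d/\sqrt{r\rho}$, so that $\rho/r=1+O(\eta)$. We have $\int_0^2t^2(\eta^2+t^2)^{-3/2}dt=\log(4/\eta)-1+o(1)$. Inserting the factor $\sqrt{1-t^2/4}$ adds $\log2-1+o(1)$, by dominated convergence.

Finally, $(z-\zeta)G_5$ is odd in $z-\zeta$. Hence for $z>0$,
\begin{equation}\label{vz}
-v_z(r,z)=3\int_D(z-\zeta)G_5\,dy
=3\int_0^\infty\!\!\int_{|z-H(\rho)|}^{z+H(\rho)}t\,G_5\big((r,t),(\rho,0)\big)\,dt\,d\rho .
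\end{equation}
This formula holds for the potential of any nonempty bounded open set of the form $\{|z|<H(r)\}$. It shows that such a potential satisfies $v_z<0$ for $z>0$, including on the axis.

\subsection*{The pointwise estimate}

\begin{lemma}\label{point}
Let $\Lambda(r)=\log(e+r)$. Every solution satisfies
\[
|\nabla\log(1+v)|\le C\Lambda(r)^{-1/2}\quad\text{everywhere},\qquad
F\le C/\Lambda(r)\quad\text{for }r\ge R/2 .
\]
\end{lemma}

\begin{proof}
Put $\tau=\Lambda(r)^{-1/2}\le1$. The function $d\log(e+r/d)$ increases with $d$, so it is at least $\tau\Lambda(r)=1/\tau$ for $d\ge\tau$. For such $d$, \eqref{ker} gives $G_4\le C\tau G_3$. For $d<\tau$ we use $G_4\le C/d$. Thus $|\nabla v|\le C\tau v+C\tau$.

Now let $x\in D$ with $r\ge R/2$, and put $\mu=1+k/r^2\le13$. Let $x_0=(r_0,z_0)$ be a point of $\{v\le\mu\}$ nearest to $x$, and let $\delta=|x-x_0|>0$. Then $v(x_0)=\mu$. The cap
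\[
\{y:|y-x|<\delta,\ \rho>r+\delta/2\}
\]
lies in $D$, because $v(y)>\mu\ge1+k/\rho^2$ there. On this cap, $|x_0-y|\le2\delta$ and $r_0+|x_0-y|\le6\rho$. Since $r_0\ge r-\delta$, \eqref{ker} gives
\[
13\ge v(x_0)\ge c\,\delta^2\log\Big(2+\frac r{2\delta}\Big).
\]
Hence $\delta\le C$, and then $\delta\le C\Lambda(r)^{-1/2}$. Integrating the gradient bound from $x_0$ to $x$ gives $1+v(x)\le(1+\mu)e^{C/\Lambda(r)}$. Therefore $F(x)=v(x)-\mu\le C/\Lambda(r)$.
\end{proof}

\subsection*{The virial identity}
Put $dm=r^3\,dr\,dz$, so that $|\cD|=2\pi^2m(D)$. Define
\[
E(x)=\int_D(z-\zeta)^2G_5\,dy,\qquad A(x)=\int_D(r^2-\rho^2)G_5\,dy,\qquad
q=1-\frac{R^2}{r^2}-\frac53F-E .
\]
These integrals, and the double integrals below, converge absolutely by \eqref{ker}. For $\by=(y',\zeta)$ we have
\[
2x'\cdot(x'-y')=|\bx-\by|^2-(z-\zeta)^2+r^2-\rho^2 .
\]
Differentiating the Newtonian potential therefore gives $-\frac23rv_r=v-E+A$. Substituting $v=F+1+3R^2/r^2$, we obtain our basic identity
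\begin{equation}\label{vir}
-\tfrac23\,\partial_r(r^4F_+)=(q+A)\,r^3\,\one_D\qquad\text{a.e.}
\end{equation}
For any locally bounded $\lambda=\lambda(r)$, exchanging $x$ and $y$ gives
\begin{equation}\label{anti}
\int_D\lambda A\,dm=\frac12\iint_{D\times D}\big(\lambda(r)-\lambda(\rho)\big)(r^2-\rho^2)\,r^3G_5\,dx\,dy .
\end{equation}
This is nonnegative if $\lambda$ is nondecreasing, and zero if $\lambda=1$. Likewise, integrating by parts in $z$ and using \eqref{vz},
\begin{equation}\label{vert}
\int_DF\,dm=-\int_Dzv_z\,dm=3\iint_{D\times D}z(z-\zeta)\,r^3G_5\,dx\,dy=\frac32\int_DE\,dm .
\end{equation}
Integrate \eqref{vir} over the half-plane and then use \eqref{vert}. This gives two forms of Pohozaev's identity:
\begin{equation}\label{poh}
\int_Dq\,dm=0,\qquad \int_D\Big(7F+\frac k{r^2}\Big)\,dm=3\,m(D).
\end{equation}

\section{Bounded flux}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{point}, $v\le C$ for $r\ge R/2$, and $\log(1+v)$ has a universal Lipschitz constant. Hence $v+|\nabla v|\le C_K$ everywhere. Interior estimates on unit balls then bound $\|v\|_{C^{1,\alpha}(\R^5)}$. The lemma also gives $5F\le1$ for $r\ge C_K$, so
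\begin{equation}\label{up}
5r^2F+k-r^2\le C_K\quad\text{on }D .
\end{equation}

To bound the volume, let $\lambda=r^2-T^2$ with $T>0$. Multiply \eqref{vir} by $\lambda$, integrate, and discard the nonnegative term \eqref{anti}. Since $3q=(v-3E)-2(3F+k/r^2-1)$, the result is
\begin{equation}\label{weighted}
4\int_Dr^2F\,dm\ge\int_D\lambda\,(v-3E)\,dm-2\int_D\lambda\Big(3F+\frac k{r^2}-1\Big)\,dm .
\end{equation}
The kernel of $v-3E$ is an exact mixed derivative. Up to the factor $15/(8\pi^2)$, it equals
\[
\frac1{|\bx-\by|^3}-\frac{3(z-\zeta)^2}{|\bx-\by|^5}=\partial_z\partial_\zeta\frac1{|\bx-\by|}.
\]
For $x'\ne y'$, its integral over $|z|<H(r)$ and $|\zeta|<H(\rho)$ is
\[
j(x',y')=\frac2{\sqrt{|x'-y'|^2+(H(r)-H(\rho))^2}}-\frac2{\sqrt{|x'-y'|^2+(H(r)+H(\rho))^2}} .
\]
Thus $0\le j\le2/|x'-y'|$, however tall the core is. Moreover $\lambda(r)+\lambda(\rho)$ is at least $-2T^2$, and it is nonnegative unless $r,\rho<2T$. By the symmetry of $j$,
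\begin{align*}
\int_D\lambda\,(v-3E)\,dm&=c\iint_{\R^4\times\R^4}\big(\lambda(r)+\lambda(\rho)\big)\,j\,dx'\,dy'\\
&\ge-CT^2\iint_{|x'|,|y'|<2T}\frac{dx'\,dy'}{|x'-y'|}\ge-CT^9 .
\end{align*}
Inserting this in \eqref{weighted} and using \eqref{up}, we get
\[
T^2\int_D\Big(3F+\frac k{r^2}-1\Big)\,dm\le\int_D(5r^2F+k-r^2)\,dm+CT^9\le C_K\,m(D)+CT^9 .
\]
Since $3F+k/r^2\ge\frac37(7F+k/r^2)$, the left side is at least $\frac27T^2m(D)$ by \eqref{poh}. Choosing $T^2=7C_K$ bounds $m(D)$ in terms of $K$.

It follows that $\int|\nabla v|^2=15\int_{\cD}v\le C_K$. By Sobolev's inequality, $m(\{v>1/2\})\le C_K$. If $(r,z)\in D$, then $v>1$ on the segment $\{r\}\times[0,|z|]$. By the gradient bound, $v>1/2$ on $(r,r+\delta)\times(0,|z|+\delta)$ for some $\delta=\delta(K)>0$. Hence $\delta(r+\delta)^3(|z|+\delta)\le C_K$, which bounds both $r$ and $|z|$.
\end{proof}

\begin{corollary}
The Amick--Turner continuum contains a point of every flux $k\ge0$. In particular, a solution exists for every $k\ge0$.
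\end{corollary}

\begin{proof}
Each $v$ in (AT) is the Newtonian potential of $15\,\one_{\cD}$, by uniqueness in $D^{1,2}$. By \eqref{vz}, an axial translate of $v$ is a solution in our sense. If the flux were bounded on the continuum, Theorem~\ref{A} would make the continuum bounded. So its fluxes form an unbounded interval containing $0$.
\end{proof}

\section{The core at large flux}

From now on $k$ is large, and all $o(1)$ terms are uniform over solutions. Set
\[
b=\Big(\frac8{15\log R}\Big)^{1/2}.
\]
By Lemma~\ref{point}, and since $2k/r^3\le48/R$ for $r\ge R/2$,
\begin{equation}\label{scale}
F\le Cb^2,\qquad|\nabla F|\le Cb\qquad\text{for }r\ge R/2 .
\end{equation}

\begin{lemma}\label{height}
We have $H(r)\le Cb$ for $r\ge R/2$.
\end{lemma}

\begin{proof}
Suppose that $H(r)\ge2h$ for some $r\ge R/2$ and $0<h\le1$. Since $b\to0$, it suffices to show $h\le Cb$. As $H$ is continuous and vanishes for large radii, there is an interval $[r_1,r_2]\subset[r,\infty)$ on which $h\le H\le2h$, with $H(r_1)=2h$ and $H(r_2)=h$. Put $w=\min\{h,r_2-r_1\}$.

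Apply \eqref{vz} at $(r_1,z)$ with $h\le z\le2h$. The region of integration contains the rectangle $r_1<\rho<r_1+w$, $h<t<2h$. On this rectangle $tG_5\ge c/h$ by \eqref{ker}. Hence $-v_z(r_1,z)\ge cw$. Since $F(r_1,2h)=F(r_2,h)=0$, this and \eqref{scale} give
\[
chw\le F(r_1,h)\le C\min\{b^2,\ b(r_2-r_1)\}.
\]
For either value of $w$ we obtain $h\le Cb$.
\end{proof}

Let $D_\pm=D_\pm(T)=D\cap\{\pm(r-T)>0\}$, and let $\langle\cdot\rangle_\pm$ denote the average over $D_\pm$ with respect to $m$. Taking $\lambda=\pm\one_{\{\pm(r-T)>0\}}$ in \eqref{anti}, we have
\begin{equation}\label{attr}
\pm\int_{D_\pm}A\,dm=\iint_{D_+\times D_-}(r^2-\rho^2)\,r^3G_5\,dx\,dy\ge0 .
\end{equation}

\begin{lemma}\label{cut}
Fix a sign. Let $J\subset[R/2,2R]$ be an open interval such that $D_\pm(T)\ne\emptyset$ for all $T\in J$. Then for some $T\in J$,
\[
\pm\langle q+A\rangle_\pm\le\frac{CbR\,|D\cap\{r\in J\}|}{|J|^2}\le\frac{Cb^2R}{|J|}.
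\]
\end{lemma}

\begin{proof}
Let $S=|D\cap\{r\in J\}|$. The function $\sqrt{m(D_\pm(T))}$ varies by at most $C\sqrt{R^3S}$ on $J$. Its derivative has modulus $T^3H(T)/\sqrt{m(D_\pm)}$. By the mean value theorem, there is $T\in J$ with
\[
R^3H(T)^2\le C\,m(D_\pm)\,S/|J|^2 .
\]
By \eqref{scale}, $F(T,z)\le CbH(T)$ for $|z|<H(T)$. Integrating \eqref{vir} over $\{\pm(r-T)>0\}$ therefore gives
\[
\pm\int_{D_\pm}(q+A)\,dm=\frac23T^4\int_\R F_+(T,z)\,dz\le CbR^4H(T)^2 .
\]
This proves the first inequality. The second follows from Lemma~\ref{height}.
\end{proof}

\begin{lemma}\label{diam}
We have $R_c/R\to1$ and $D\subset B_{Cb}((R_c,0))$.
\end{lemma}

\begin{proof}
\emph{Step 1: $r/R\to1$ uniformly on $D$.} Fix $0<\delta<1/4$. On $D\cap\{r<(1-\delta)R\}$ we have $-q\ge\delta$, because $F,E\ge0$. If $D$ meets $\{r<(1-2\delta)R\}$, apply Lemma~\ref{cut} with the minus sign and $J=((1-2\delta)R,(1-\delta)R)$. By \eqref{attr}, it gives $\delta\le Cb^2/\delta$, which is false for large $k$.

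Thus $r\ge(1-2\delta)R$ on $D$, so $|z|\le Cb$ and $F\le Cb^2$ on all of $D$. By \eqref{ker}, for $x\in D$,
\[
E(x)\le C\int_{|\zeta|\le Cb}\int_\R\frac{(z-\zeta)^2}{(r-\rho)^2+(z-\zeta)^2}\,d\rho\,d\zeta\le Cb^2 .
\]
Therefore
\begin{equation}\label{q}
q=1-R^2/r^2+O(b^2)\quad\text{on }D .
\end{equation}
In particular $q\ge\delta$ on $D\cap\{r>(1+\delta)R\}$ for large $k$. The same argument, with the plus sign and $J=((1+\delta)R,(1+2\delta)R)$, gives $r\le(1+2\delta)R$ on $D$.

\emph{Step 2: the width.} Let $\ell=\sup_D|r-R_c|$, so $\ell=o(R)$. We must show $\ell\le Cb$. We may assume $\ell\ge b$, so that $D$ has diameter at most $C\ell$. Choose the sign for which $\sup_D\pm(r-R_c)=\ell$, and let $T\in J=R_c\pm(\ell/2,\ell)$.

By \eqref{poh}, $q$ has mean zero on $D$. By \eqref{q}, it is within $Cb^2$ of an increasing function of $r$. Hence $\pm\langle q\rangle_\pm\ge-Cb^2$. By \eqref{ker}, the integrand in \eqref{attr} is at least $cR^4(r-\rho)/\ell^2$. Also
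\[
\iint_{D_+\times D_-}(r-\rho)\,dx\,dy=\pm\iint_{D_\pm\times D}(r-\rho)\,dx\,dy
=\pm|D|\int_{D_\pm}(r-R_c)\,dx\ge\frac\ell2\,|D|\,|D_\pm| .
\]
Hence $\pm\langle A\rangle_\pm\ge cR|D|/\ell$. Lemma~\ref{cut} now gives $cR|D|/\ell\le Cb^2+CbR|D|/\ell^2$, that is,
\begin{equation}\label{width}
c\le C\,\frac{b^2}{|D|}\,\frac\ell R+C\,\frac b\ell .
\end{equation}
For $x\in D$, \eqref{ker} and the Cauchy--Schwarz inequality give
\[
1<v(x)\le C\int_D\Big(\log R+\log_+\frac1d\Big)\,dy\le C|D|/b^2+C|D|^{1/2}.
\]
So $|D|\ge cb^2$. The first term on the right of \eqref{width} thus tends to zero, and $\ell\le Cb$.
\end{proof}

We shall use the following standard fact twice.

\smallskip
\noindent$(*)$ \emph{If $f_n\to f$ locally uniformly, $\one_{\{f_n>0\}}\to g$ weakly-$*$ in $L^\infty$, and $-\Delta f=g$, then $g=\one_{\{f>0\}}$ almost everywhere.}
\smallskip

\noindent This is clear where $f\ne0$. On $\{f=0\}$ we have $\Delta f=0$ almost everywhere, since $f\in W^{2,2}_{\rm loc}$.

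\begin{proof}[Proof of Theorem~\ref{B}\,(i) and (ii)]
Write $x=(R_c,0)+bX$ and $y=(R_c,0)+bY$, and set
\[
u(X)=\frac{F(x)}{15b^2},\qquad\Omega=\{u>0\},\qquad U[f](X)=\frac1{2\pi}\int\log\frac1{|X-Y|}\,f(Y)\,dY .
\]
The set $\Omega$ has centroid $0$, and it lies in a fixed ball by Lemma~\ref{diam}. By \eqref{exp}, uniformly for bounded $X\ne Y$,
\begin{equation}\label{planar}
\frac{G_3(x,y)}{15}=\frac1{2\pi}\log\frac1{|X-Y|}+L+o(1),\qquad L=\frac1{2\pi}\Big(\log\frac{8R}b-2\Big).
\end{equation}
Also $k/r^2=k/R_c^2+O(b/R)$, and $b/R=o(b^2)$. Hence, locally uniformly,
\[
u=U[\one_\Omega]+\nu+o(1),\qquad \nu=L|\Omega|-\frac{1+k/R_c^2}{15b^2}.
\]
Evaluating at a point of $\partial\Omega$ shows that $\nu=O(1)$. Since $15b^2L\to4/\pi$ and $1+k/R_c^2\to4$, we conclude that $|\Omega|\to\pi$. Thus $a/b\to1$, which together with Lemma~\ref{diam} proves (i).

The functions $u$ are locally uniformly bounded and satisfy $-\Delta u-(3b/r)\,\partial_1u=\one_\Omega$. So they are bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. From any sequence of solutions with $k\to\infty$, extract a subsequence along which $u\to u_*$ in every $C^{1,\alpha}_{\rm loc}$, $\nu$ converges, and $\one_\Omega$ converges weakly-$*$. By $(*)$, the last limit is $\one_{\Omega_*}$, where $\Omega_*=\{u_*>0\}$. Thus $\Omega_*$ is a bounded open set of area $\pi$ and centroid $0$, and $u_*-U[\one_{\Omega_*}]$ is constant. By (F), $\Omega_*$ is the unit disk $B_1$. The limit is therefore the same for all sequences:
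\begin{equation}\label{rankine}
u\to u_*=U[\one_{B_1}]=\begin{cases}(1-|X|^2)/4,&|X|\le1,\\ -\frac12\log|X|,&|X|\ge1,\end{cases}
\qquad\text{in }C^{1,\alpha}_{\rm loc}(\R^2).
\end{equation}
The function $u_*$ vanishes only on the unit circle, where its radial derivative is $-1/2$. Since $\Omega$ lies in a fixed ball, it follows that $\Omega=\{te^{i\theta}:0\le t<s(\theta)\}$ for large $k$, with $s\to1$ uniformly. The implicit function theorem bounds $s$ in $C^{1,\alpha}$ for every $\alpha<1$. By interpolation, $s\to1$ in each of these spaces. Taking $s_0=(b/a)s$ proves (ii).
\end{proof}

\section{Uniqueness and continuity}

\begin{proof}[Proof of Theorem~\ref{B}\,(iii)]
Existence was proved in the Corollary. Suppose that, along a sequence $k\to\infty$, there are solutions $v_1\ne v_2$ of the same flux, with centers $(R_1,0)$ and $(R_2,0)$. Put $\sigma=R_1/R_2\to1$. Since $G_3$ is homogeneous of degree zero,
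\[
\sigma^2F_2(x/\sigma)=\int_{\sigma D_2}G_3(x,y)\,dy-\sigma^2-\sigma^4\frac k{r^2}.
\]
With $x=(R_1,0)+bX$, define
\[
u_1(X)=\frac{F_1(x)}{15b^2},\qquad u_2(X)=\frac{\sigma^2F_2(x/\sigma)}{15b^2},\qquad
\kappa(X)=\frac k{r^2},\qquad\varepsilon=\max_{|X|\le2}|u_1-u_2| .
\]
Both $u_i$ satisfy \eqref{rankine}. The sets $\Omega_i=\{u_i>0\}$ have centroid $0$ and polar radii $s_i\to1$. On $\overline{B_2}$ we have $\kappa=\kappa(0)+o(b^2)$, and $\kappa(0)\to3$. By the mean value theorem, uniformly in $\theta$,
\begin{equation}\label{mvt}
(u_1-u_2)(s_2e^{i\theta})=u_1(s_2e^{i\theta})-u_1(s_1e^{i\theta})=\big(\tfrac12+o(1)\big)(s_1-s_2).
\end{equation}
Hence $|s_1-s_2|\le3\varepsilon$ and $|\Omega_1\triangle\Omega_2|\le C\varepsilon$.

\emph{The dilation factor.} Let $\langle\cdot\rangle_i$ denote the average over $\Omega_i$ with weight $r^3$. The second identity in \eqref{poh}, applied to $v_1$ and to $v_2$, reads
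\[
105b^2\langle u_1\rangle_1+\langle\kappa\rangle_1=3,\qquad
105b^2\langle u_2\rangle_2+\sigma^4\langle\kappa\rangle_2=3\sigma^2 .
\]
For any bounded $g$ we have $|\langle g\rangle_1-\langle g\rangle_2|\le C\varepsilon\operatorname{osc}_{B_2}g$. Subtracting the two identities therefore gives
\[
(\sigma^2-1)\big[(\sigma^2+1)\langle\kappa\rangle_2-3\big]=O(b^2\varepsilon).
\]
The bracket tends to $3$, so $\sigma-1=O(b^2\varepsilon)$. In particular $\varepsilon>0$. Otherwise $\sigma=1$ and $\Omega_1=\Omega_2$, which would give $v_1=v_2$.

\emph{The normalized difference.} Put $\phi=(u_1-u_2)/\varepsilon$ and $f=(\one_{\Omega_1}-\one_{\Omega_2})/\varepsilon$. On $\overline{B_2}$, by \eqref{planar} and the bound on $\sigma-1$,
\begin{equation}\label{diff}
\phi=\int\frac{G_3}{15}\,f\,dY+\frac{\sigma^2-1+(\sigma^4-1)\kappa}{15b^2\varepsilon}
=U[f]+L\int f\,dY+\nu'+o(1),
\end{equation}
where $\nu'$ is a bounded sequence of constants.

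The set $\Omega_1\triangle\Omega_2$ lies near the unit circle and has radial thickness at most $3\varepsilon$. Hence $\int_{B_t(X)}|f|\le Ct$ for all $X$ and $t$. So for small $t$, the disk $B_t(X)$ contributes $O(t|\log t|)$ to $U[f](X)$, uniformly in $k$ and $X$. It follows that the functions $U[f]$ are uniformly bounded and equicontinuous on $\overline{B_2}$, and that they converge uniformly whenever the measures $f\,dY$ converge weakly. Since $|\phi|\le1$, \eqref{diff} shows that $L\int f$ is bounded. As $L\to\infty$, we get $\int f\to0$.

Along a subsequence, $\phi\to\phi_*$ uniformly on $\overline{B_2}$, with $\max|\phi_*|=1$. By \eqref{mvt}, $(s_1-s_2)/\varepsilon$ tends uniformly to $h(\theta)=2\phi_*(e^{i\theta})$. Thus $f\,dY$ tends weakly to the measure $h\,d\theta$ on the unit circle, and \eqref{diff} gives
\begin{equation}\label{lin}
\phi_*(X)=\frac1{2\pi}\int_0^{2\pi}\log\frac1{|X-e^{i\theta}|}\,h(\theta)\,d\theta+\text{const}.
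\end{equation}
Restrict this to the unit circle and use $-\log|1-e^{i\theta}|=\sum_{n\ge1}n^{-1}\cos n\theta$. The Fourier coefficients of $h$ then satisfy $\hat h(n)=\hat h(n)/|n|$ for $n\ne0$, so they vanish for $|n|\ge2$. Also $\hat h(0)=0$ because $\int f\to0$, and $\hat h(\pm1)=0$ because $\int Yf(Y)\,dY=0$. Hence $h=0$. By \eqref{lin}, $\phi_*$ is constant, and it vanishes on the unit circle. This contradicts $\max|\phi_*|=1$. Uniqueness therefore holds for all $k\ge K_\infty$, for some $K_\infty$.

\emph{Continuity.} Let $k_n\to k$ in $[K_\infty,\infty)$. By Theorem~\ref{A}, the cores $\cD_n$ lie in a fixed ball. Any subsequence has a further subsequence along which $\one_{\cD_n}\to g$ weakly-$*$. Let $v$ be the Newtonian potential of $15g$. Then $v_{k_n}\to v$ in $C^{1,\beta}_{\rm loc}$. Outside a larger ball we have $|\nabla^jv_{k_n}|\le C|\bx|^{-3-j}$ for $j=0,1,2$, with $C$ independent of $n$. So the convergence holds in $D^{1,2}(\R^5)\cap C^{1,\beta}(\R^5)$.

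By $(*)$, applied to $F_n/15$ off the axis, $v$ solves \eqref{pde} with flux $k$. It is nonzero because $\max v\ge1$. It is even in $z$ and nonincreasing in $|z|$, so \eqref{vz} gives $v_z<0$ for $z>0$. By uniqueness $v=v_k$, and the whole sequence converges to $v_k$.
\end{proof}

\end{document}
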